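\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Ordering and counting finite covers]{Ordering and counting the finite covers of hyperbolic 3-manifolds and knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite-index subgroups of a finite-volume hyperbolic 3-manifold group, regarded only as a partially ordered set, determine the manifold. On the other hand, there are arbitrarily large families of prime knots with the same number of covers of each degree and each first homology group. This answers a question of Sakuma negatively for prime knots.
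\end{abstract}

\maketitle

\section{Introduction}

Boileau and Friedl \cite{BF20} asked whether the finite quotients of its group determine a prime knot. Cheetham-West and Xu \cite{CWX26} proved profinite rigidity among 3-manifold groups for two-bridge links and for Montesinos links with three tangles. Xu \cite{Xu26} has since proved it for all finite-volume hyperbolic 3-manifolds, and Biswas and Singh \cite{BS26} recover any oriented knot from its finite quotients with one marked element. These theorems take as input the isomorphism types of the deck groups of finite covers. This paper asks how much of that input can be discarded. We consider two extremes: keeping only the order relation among covers, and keeping only their number and homology.

For a group $\Gamma$, write $\Lat(\Gamma)$ for the set of finite-index subgroups of $\Gamma$, ordered by inclusion. If $\Gamma=\pi_1M$, this is the poset of connected based finite covers of $M$. As an abstract poset it comes with no degrees, no deck groups, and no indication of which covers are regular. Let $\mathscr{M}$ be the class of fundamental groups of compact orientable 3-manifolds.

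\begin{theorem}\label{main1}
Let $M$ be an orientable finite-volume hyperbolic 3-manifold, let $\Gamma=\pi_1M$, and let $\Delta\in\mathscr{M}$. For every isomorphism of posets $\varphi:\Lat(\Gamma)\to\Lat(\Delta)$ there is a group isomorphism $f:\Gamma\to\Delta$ such that $\varphi(L)$ is conjugate to $f(L)$ for all $L\in\Lat(\Gamma)$.

In particular, the poset of finite covers of its exterior determines a hyperbolic knot among all knots, up to isotopy and mirroring.
\end{theorem}

The geometric input to Theorem~\ref{main1} is Xu's theorem. The new part is the next statement, in which $\Delta$ is unrestricted.

\begin{theorem}\label{main2}
Let $\Gamma$ be either
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item the fundamental group of an orientable finite-volume hyperbolic 3-manifold, or
\item a non-elementary, virtually compact special, word-hyperbolic group with no non-trivial finite normal subgroup.
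\end{enumerate}
For any group $\Delta$, every isomorphism of posets $\Lat(\Gamma)\to\Lat(\Delta)$ is induced by a unique isomorphism of profinite groups $\widehat\Gamma\to\widehat\Delta$.
\end{theorem}

Some hypothesis on $\Gamma$ is needed: all lens spaces of prime order have the same poset of covers.

We now turn to counting. Sakuma asked whether the numbers of transitive representations of a knot group in the symmetric groups form a complete invariant; we take this formulation from Ueki \cite[\S1.1]{Uek26}. Since the square and granny knots have the same group, the question is of interest for prime knots. Let $E_K$ be the exterior of a knot $K$. The \emph{type} of a finite-index subgroup $L\le\pi_1E_K$ consists of its index, the cycle type of the meridian on its cosets, and the first integral homology groups of the corresponding unbranched and branched covers.

\begin{theorem}\label{main3}
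For every $k\ge2$ there are $k$ fibered prime knots, with pairwise non-isomorphic groups, that have the same number of chains
$L_1\ge L_2\ge\cdots\ge L_r$ of finite-index subgroups of any prescribed types. For every $n$, these knots have the same number of transitive representations in $S_n$, whether or not these are counted up to conjugacy.
\end{theorem}

The knots in Theorem~\ref{main3} are satellites. We have not been able to decide whether counting covers determines a \emph{hyperbolic} knot, which is the hardest part of Sakuma's question.

Theorem~\ref{main1} gives a terminating test for hyperbolic manifolds that only enumerates subgroups and checks inclusions.

\begin{corollary}\label{cor}
Let $M$ and $N$ be orientable finite-volume hyperbolic 3-manifolds.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $M$ and $N$ are not isometric, then for some $n$ there is no index-preserving isomorphism between the finite posets of subgroups of index at most $n$ in $\pi_1M$ and in $\pi_1N$.
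\item The automorphism group of the poset $\Lat(\pi_1M)$, modulo conjugations by elements of $\widehat{\pi_1M}$, is the isometry group of $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If such isomorphisms exist for all $n$, they form an inverse system of non-empty finite sets. An element of the limit is an isomorphism $\Lat(\pi_1M)\to\Lat(\pi_1N)$. Theorem~\ref{main1} and Mostow--Prasad rigidity then give an isometry.

(2) By Theorem~\ref{main2} the automorphism group is $\Aut(\widehat{\pi_1M})$. Apply Theorem~\ref{thm:xu} below and Mostow--Prasad rigidity.
\end{proof}

The problem of recovering a group from the lattice of \emph{all} its subgroups is classical; Schmidt's book \cite{Sch94} covers it, including Sadovskii's theorem on free groups. Arguments for infinite groups in that setting rest on infinite cyclic subgroups, which do not belong to $\Lat(\Gamma)$. Lattices of closed subgroups of profinite groups are studied in \cite{GHT24}. Our use of diagonal subgroups in products of simple groups follows an idea of Suzuki \cite{Suz51}. The device of killing all but one conjugate of an element in a finite-index subgroup is modelled on the omnipotence arguments of Wise \cite{Wis21} and Bridson--Wilton \cite{BW15}. For Theorem~\ref{main3}, the idea of reversing a companion to defeat an invariant is due to Kuperberg \cite{Kup96}, who applied it to quantum and finite type invariants.

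The proof of Theorem~\ref{main2} has two steps. In Section~\ref{sec:wreath} we show that every finite quotient of $\Gamma$ is covered by a quotient $Q$ that sits on top of a quotient $S^X\rtimes Q$. Here $S$ is simple and $X$ is a union of two isomorphic $Q$-sets. In Section~\ref{sec:lattice} we show that the subgroup lattice of $S^X\rtimes Q$ records which partitions of $X$ each cyclic subgroup of $Q$ preserves, and that this determines $Q$ as a permutation group. Theorem~\ref{main3} is proved in Section~\ref{sec:count}, independently of the rest.

\section{Preliminaries}

We write $x^g=g^{-1}xg$. For $P\le U$, the normal closure of $P$ in $U$ is $P^U$ and its normal core is $P_U$.

\subsection{Profinite completion}
Taking closures identifies $\Lat(\Gamma)$ with the poset of open subgroups of $\widehat\Gamma$ \cite[Proposition 3.2.2]{RZ10}. So an isomorphism $\widehat\Gamma\to\widehat\Delta$ induces an isomorphism $\Lat(\Gamma)\to\Lat(\Delta)$. Isomorphisms of profinite groups are understood to be continuous.

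\begin{theorem}[Xu \cite{Xu26}; see also {\cite[Theorem 2.9]{Hou26}}]\label{thm:xu}
Let $\Gamma$ be the fundamental group of an orientable finite-volume hyperbolic 3-manifold. If $\Delta\in\mathscr M$ and $\widehat\Delta\cong\widehat\Gamma$, then $\Delta\cong\Gamma$. The natural map $\Out(\Gamma)\to\Out(\widehat\Gamma)$ is an isomorphism.
\end{theorem}

\subsection{Modular subgroups}
The poset $\Lat(\Gamma)$ is a lattice, so an isomorphism of such posets preserves intersections and joins. An element $m$ of a lattice is \emph{modular} if
\begin{align*}
x\vee(m\wedge z)&=(x\vee m)\wedge z &&\text{whenever } x\le z,\\
m\vee(y\wedge z)&=(m\vee y)\wedge z &&\text{whenever } m\le z.
\end{align*}
Normal subgroups are modular, by Dedekind's law. A modular element remains modular in any interval containing it. In a modular lattice, such as the subgroup lattice of an abelian group, every element is modular.

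\begin{theorem}[Schmidt {\cite[Theorem 5.2.5]{Sch94}}]\label{thm:schmidt}
If $P$ is a modular subgroup of a finite group $U$, then every chief factor of $U$ between $P_U$ and $P^U$ is cyclic. In particular, $P^U/P_U$ is solvable.
\end{theorem}

Hence the only modular subgroups of a non-abelian finite simple group are the trivial subgroup and the whole group.

\subsection{Hyperbolic groups}
An element $a$ of infinite order in a word-hyperbolic group lies in a unique maximal virtually cyclic subgroup $E(a)$. This subgroup contains every $g$ with $\gen a^g\cap\gen a\neq1$. We use the following results.

\begin{theorem}\label{thm:hyp}
Let $\Lambda$ be a non-elementary word-hyperbolic group.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \textup{(Olshanskii \cite[Lemma 3.8]{Ols93})} A non-elementary subgroup of $\Lambda$ that normalizes no non-trivial finite subgroup contains infinitely many pairwise non-commensurable elements $a$ of infinite order with $E(a)=\gen a$.
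\item \textup{(Bowditch \cite[Theorem 7.11]{Bow12}, Osin \cite[Theorem 1.1]{Osi07})} Let $\{P_i\}$ be a finite almost malnormal family of quasiconvex subgroups. If the subgroups $N_i\trianglelefteq P_i$ avoid a certain finite subset of $\Lambda\setminus\{1\}$, then the groups $P_i/N_i$ embed in $\Lambda/\langle\!\langle\bigcup N_i\rangle\!\rangle$, which is hyperbolic relative to them.
\item \textup{(Wise \cite{Wis21}; see also \cite{AGM16})} If moreover $\Lambda$ is virtually compact special, there are finite-index subgroups $\dot P_i\trianglelefteq P_i$ such that this quotient is word-hyperbolic and virtually compact special whenever each $N_i$ is a finite-index subgroup of $\dot P_i$.
\item \textup{(Haglund--Wise \cite{HW08})} If $\Lambda$ is compact special, each quasiconvex subgroup is a retract of a finite-index subgroup of $\Lambda$.
\end{enumerate}
\end{theorem}

\section{Wreath quotients}\label{sec:wreath}

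\subsection{Doubled wreath products}

\begin{definition}
Let $S$ be a non-abelian finite simple group, and let $Q$ be a group of permutations of a non-empty finite set $\Omega$. Let $Q$ act on $X=\Omega\times\{1,2\}$ through the first coordinate. We call $E=S^X\rtimes Q$ a \emph{doubled wreath product}, and $B=S^X$ its \emph{base}.

A group $\Gamma$ has \emph{enough wreath quotients} if for every finite-index normal subgroup $K$ there is an epimorphism from $\Gamma$ to a doubled wreath product such that the preimage of the base lies in $K$.
\end{definition}

\subsection{Virtually special hyperbolic groups}
In this subsection $\Lambda$ is a group as in Theorem~\ref{main2}(ii), and $K$ is a finite-index normal subgroup. We first construct a virtual free quotient of $\Lambda$ that remembers $K$.

\begin{lemma}\label{lem:free}
There are an element $a\in K$, a finite-index subgroup $H_0\le K$, and an epimorphism $r$ from $H_0$ to a free group of rank $4$ such that:
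\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item some positive power of $a$ lies in $H_0$ and maps to an element of a basis;
\item $r$ kills $H_0\cap\gen a^g$ for every $g\in\Lambda\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal finite subgroup of $\Lambda$ normalized by $K$ is normal in $\Lambda$, so it is trivial. By Theorem~\ref{thm:hyp}(1), there are non-commensurable $a,b\in K$ with $E(a)=\gen a$ and $E(b)=\gen b$, computed in $\Lambda$. Let $g_1=1,g_2,\dots,g_t$ be coset representatives for $K$.

The subgroups $\gen a^{g_1},\dots,\gen a^{g_t},\gen b$ form a malnormal family of quasiconvex subgroups of $K$. Indeed, suppose $h\in K$ and $\gen a^{g_ih}\cap\gen a^{g_j}\ne1$. Then $g_ihg_j^{-1}\in\gen a\le K$, so $i=j$ and $h\in\gen a^{g_i}$. The conditions involving $b$ follow from its choice.

For a positive integer $n$, put
\[
\bar K=K/\langle\!\langle (a^{g_2})^n,\dots,(a^{g_t})^n\rangle\!\rangle .
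\]
Take $n$ large and sufficiently divisible. Theorem~\ref{thm:hyp}(3), applied to $\gen a^{g_2},\dots,\gen a^{g_t}$, shows that $\bar K$ is word-hyperbolic and virtually compact special. Now apply Theorem~\ref{thm:hyp}(2) to the whole family, with trivial filling kernels for $\gen a$ and $\gen b$. It shows that the images $\gen{\bar a}$ and $\gen{\bar b}$ are distinct infinite peripheral subgroups. They therefore meet trivially, and $\bar K$ is non-elementary.

Choose four pairwise independent elements of infinite order in $\bar K$, one of them $\bar a$. Suitable high powers of them lie in a compact special subgroup of finite index and freely generate a quasiconvex subgroup $F$. By Theorem~\ref{thm:hyp}(4), some finite-index subgroup of $\bar K$ retracts onto $F$. Let $H_0\le K$ be its preimage and $r:H_0\to F$ the resulting map. Then (1) holds.

If $g\notin K$, then $\gen a^g$ is conjugate in $K$ to some $\gen a^{g_i}$ with $i\ge2$, so it has finite image in $\bar K$. Since $F$ is torsion-free, (2) follows.
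\end{proof}

\begin{proposition}\label{prop:special}
The group $\Lambda$ has enough wreath quotients.
\end{proposition}

\begin{proof}
Given $K$, take $a,H_0,r$ from Lemma~\ref{lem:free}. Let $a^m$ be the power that maps to a basis element $x$. Let $C$ be the normal core of $H_0$ in $\Lambda$. Then $F_0=r(C)$ is free of rank at least $4$. The least positive power $w$ of $x$ in $F_0$ is represented by an embedded circle in the covering graph for $F_0$, so it extends to a basis $w,y_1,y_2,y_3,\dots$ of $F_0$. Choose a positive power $c$ of $a^m$ that lies in $C$. Then $r(c)=w^e$ for some $e\ge1$.

Let $\tau$ be the number of subgroups of $\Lambda$ containing $C$. For $n\ge3$ the group $S=\mathrm{Sp}_{2n}(2)$ is simple, has trivial outer automorphism group, and is generated by two elements $s_1,s_2$ \cite{Ste62}. It contains $\mathrm{SL}_2(2^n)$, and hence an element $s_0$ of order $2^n+1$. Choose $n$ so that $2^n+1>e$ and $|S|>\tau\,[\Lambda:C]$.

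For $s\in S$, let $\theta_s:C\to S$ be the composition of $r|_C$ with the map
\[
w\mapsto s_0,\qquad y_1\mapsto s_1,\qquad y_2\mapsto s_2,\qquad y_3\mapsto s,
\]
which sends any further basis elements to $1$. Each $\theta_s$ is onto. The kernels $L_s=\ker\theta_s$ are pairwise distinct, because an automorphism of $S$ that fixes $s_1$ and $s_2$ is the identity.

The group $\Lambda$ acts by conjugation on the normal subgroups of $C$. We claim that the stabilizer of $L_s$ lies in $K$. Let $g\notin K$. Then $c^g\in L_s$ by Lemma~\ref{lem:free}(2). But $\theta_s(c)=s_0^e\neq1$, so $c^g\notin L_s^g$. Thus $L_s^g\ne L_s$, which proves the claim.

Each stabilizer contains $C$, so each orbit has at most $[\Lambda:C]$ elements. The subgroups $L_s$ therefore meet more than $\tau$ orbits. Hence two of them lie in different orbits and have the same stabilizer $H$, with $C\le H\le K$. The union $X$ of these two orbits is isomorphic, as a $\Lambda$-set, to $\Omega\times\{1,2\}$ with $\Omega=H\backslash\Lambda$.

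Let $N=\bigcap_{L\in X}L$. Distinct normal subgroups with non-abelian simple quotients are independent, so $C/N\cong S^X$. Conjugation gives a homomorphism
\[
\Lambda\longrightarrow\Aut(S^X)=S^X\rtimes\Sym(X),
\]
where the equality uses $\Out(S)=1$. The image of $C$ is $S^X$. The image of $\Lambda$ is therefore $S^X\rtimes Q$, where $Q$ is the group of permutations of $X$ induced by $\Lambda$. This is a doubled wreath product. The preimage of its base is the normal core of $H$, which lies in $K$.
\end{proof}

\subsection{Hyperbolic 3-manifolds}

\begin{proposition}\label{prop:manifold}
The fundamental group $\Gamma$ of an orientable finite-volume hyperbolic 3-manifold has enough wreath quotients.
\end{proposition}

\begin{proof}
A cocompact lattice in $\mathrm{PSL}_2(\mathbb C)$ is non-elementary word-hyperbolic and has no non-trivial finite normal subgroup. It is virtually compact special by Agol's theorem \cite{Ago13}. So Proposition~\ref{prop:special} applies to it, and this settles the closed case.

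In the cusped case, let $K\trianglelefteq\Gamma$ have finite index, and choose a slope $\gamma_i$ on each cusp. Let $n$ be a large multiple of $[\Gamma:K]$. By Thurston's hyperbolic Dehn surgery theorem \cite{Thu79}, the quotient $\Lambda=\Gamma/\langle\!\langle\gamma_i^n\rangle\!\rangle$ is the group of a closed orientable hyperbolic 3-orbifold. The kernel of $\Gamma\to\Lambda$ lies in $K$. Apply Proposition~\ref{prop:special} to $\Lambda$ and the image of $K$.
\end{proof}

\section{Isomorphisms of subgroup lattices}\label{sec:lattice}

Throughout this section, $\varphi:\Lat(\Gamma)\to\Lat(\Delta)$ is an isomorphism of posets.

\subsection{Detecting normality}

\begin{lemma}\label{lem:interval}
The subgroup lattice of a non-abelian finite simple group $S$ is not isomorphic to an interval $[P,U]$ in the subgroup lattice of a finite solvable group.
\end{lemma}

\begin{proof}
Suppose that it is. After dividing by $P_U$, we may assume $P_U=1$. Let $A$ be a minimal normal subgroup of $U$. It is abelian and not contained in $P$.

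The subgroup $PA$ is a modular element of $[P,U]$. To see this, let $Y,Z\in[P,U]$. If $Y\le Z$, Dedekind's law gives
\[
\gen{Y,PA\cap Z}=Y(A\cap Z)=YA\cap Z.
\]
If $PA\le Z$, it gives
\[
\gen{PA,Y\cap Z}=A(Y\cap Z)=AY\cap Z.
\]
Since $PA\neq P$, Theorem~\ref{thm:schmidt} applied to $S$ forces $PA=U$.

Now $Y\mapsto Y\cap A$ identifies $[P,U]$ with the lattice of $P$-invariant subgroups of $A$ containing $P\cap A$. This lattice is modular. So every subgroup of $S$ is modular, which contradicts Theorem~\ref{thm:schmidt}.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $A\trianglelefteq U$ be finite-index subgroups of $\Gamma$. If all minimal normal subgroups of $U/A$ are non-abelian, then $\varphi(A)\trianglelefteq\varphi(U)$.
\end{lemma}

\begin{proof}
Let $D$ be the normal closure of $\varphi(A)$ in $\varphi(U)$, and let $D_0$ be its normal core. Since $A$ is modular in $\Lat(U)$, the subgroup $\varphi(A)/D_0$ is modular in the finite group $\varphi(U)/D_0$. By Theorem~\ref{thm:schmidt}, $D/D_0$ is solvable.

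Since $D$ is normal in $\varphi(U)$, the subgroup $P=\varphi^{-1}(D)/A$ is modular in $\bar U=U/A$. Suppose $P\ne1$. Then $P^{\bar U}$ contains a minimal normal subgroup $V$ of $\bar U$. The group $V$ is perfect and $P^{\bar U}/P_{\bar U}$ is solvable, so $V\le P$. In particular, $P$ contains a non-abelian simple group. Under $\varphi$, its subgroup lattice becomes an interval in the subgroup lattice of $D/D_0$. This contradicts Lemma~\ref{lem:interval}. Hence $P=1$ and $D=\varphi(A)$.
\end{proof}

\subsection{Invariant partitions}
The next lemma is the reason for doubling $\Omega$.

\begin{lemma}\label{lem:partition}
Let $g$ be a permutation of a finite set $\Omega$, acting on $X=\Omega\times\{1,2\}$. Let $\sigma\in\Sym(X)$ map each $g$-orbit to itself and preserve each $g$-invariant partition of $X$. Then $\sigma$ is a power of $g$.
\end{lemma}

\begin{proof}
Let $\ell(x)$ be the length of the orbit of $x$, and write $\sigma x=g^{u(x)}x$ with $u(x)\in\Z/\ell(x)$. Suppose that $x$ and $y$ lie in different orbits, and put $d=\gcd(\ell(x),\ell(y))$. The sets
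\[
\{g^ix,\ g^iy : i\equiv j \bmod d\},\qquad j\in\Z/d,
\]
together with the remaining singletons, form a $g$-invariant partition. The points $x$ and $y$ share a block, so $\sigma x$ and $\sigma y$ share a block. Thus
\begin{equation}\label{eq:crt}
u(x)\equiv u(y) \pmod{\gcd(\ell(x),\ell(y))}.
\end{equation}
If $x$ and $y$ lie in the same orbit, compare each of them with a point of the matching orbit in the other copy of $\Omega$. That orbit has the same length, so \eqref{eq:crt} holds again. By the Chinese remainder theorem, there is an integer $u$ with $u\equiv u(x)\pmod{\ell(x)}$ for all $x$. Then $\sigma=g^u$.
\end{proof}

\subsection{Recovering the top group}

\begin{proposition}\label{prop:top}
Let $\Gamma\to E=S^X\rtimes Q$ be an epimorphism to a doubled wreath product, and let $C$ be the preimage of the base. Then $\varphi(C)$ is normal in $\Delta$. Moreover, there is an isomorphism $\Gamma/C\to\Delta/\varphi(C)$ that sends $L/C$ to $\varphi(L)/\varphi(C)$ for every subgroup $L$ containing $C$.
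\end{proposition}

\begin{proof}
The base $B$ has trivial centralizer in $E$, so every minimal normal subgroup of $E$ lies in $B$ and is non-abelian. Let $N$ be the kernel of $\Gamma\to E$. By Lemma~\ref{lem:normal}, $\varphi(N)$ is normal in $\Delta$. Put $E'=\Delta/\varphi(N)$. Then $\varphi$ induces an isomorphism $U\mapsto U'$ from the subgroup lattice of $E$ to that of $E'$. Write $S_x$ for the factor of $B$ indexed by $x\in X$, and put $B_Y=\prod_{x\in Y}S_x$ for $Y\subseteq X$.

\smallskip\noindent\emph{Step 1: $E'$ acts on $X$.}
Lemma~\ref{lem:normal}, applied to the preimages of $S_x\trianglelefteq B$, shows that $S_x'\trianglelefteq B'$. The group $S'_x$ has the same subgroup lattice as $S$. It therefore has no proper non-trivial modular subgroup, and it is not of prime order. So it is non-abelian simple. The groups $S'_x$ are distinct and generate $B'$. Hence $B'$ is their direct product, they are its minimal normal subgroups, and $B_Y'=\prod_{x\in Y}S'_x$.

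The subgroup $B'$ is modular in $E'$, so $B'/(B')_{E'}$ is solvable by Theorem~\ref{thm:schmidt}. As $B'$ is perfect, it is normal in $E'$. Conjugation permutes its simple factors and defines a homomorphism $\pi:E'\to\Sym(X)$ with $B'\le\ker\pi$.

\smallskip\noindent\emph{Step 2: normalizers correspond.}
Let $R\le Q$ and $U\le B$. Since $R\cap B=1$ and $B$ is normal, $R$ normalizes $U$ if and only if $\gen{R,U}\cap B=U$. The same criterion holds for $R'$, $U'$ and $B'$. It is stated in terms of the lattice, so
\begin{equation}\label{eq:normalize}
R\text{ normalizes }U\quad\Longleftrightarrow\quad R'\text{ normalizes }U'.
\end{equation}
Taking $U=B_Y$, we see that $R$ and $\pi(R')$ have the same orbits on $X$.

\smallskip\noindent\emph{Step 3: $\pi(R')=R$ for every $R\le Q$.}
First let $R=\gen g$. For a partition $\mathfrak p$ of $X$, let $D_{\mathfrak p}\le B$ be the group of functions $X\to S$ that are constant on each block. The blocks of $\mathfrak p$ are the minimal sets $Y$ with $D_{\mathfrak p}\cap B_Y\ne1$. They are therefore also the minimal sets $Y$ with $D'_{\mathfrak p}\cap B'_Y\neq1$.

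If $g$ preserves $\mathfrak p$, then $R$ normalizes $D_{\mathfrak p}$. By \eqref{eq:normalize}, $R'$ normalizes $D'_{\mathfrak p}$, so $\pi(R')$ preserves $\mathfrak p$. Step 2 and Lemma~\ref{lem:partition} now give $\pi(R')\le R$.

If $g$ has prime power order, then $R$ has a regular orbit on $X$. The subgroup $\pi(R')$ is transitive on that orbit, so $\pi(R')=R$. Any subgroup of $Q$ is the join of its cyclic subgroups of prime power order, and the general case follows.

\smallskip\noindent\emph{Step 4: conclusion.}
The subgroups of $E'$ containing $B'$ are the groups $(BR)'=\gen{B',R'}$ with $R\le Q$. By Step 3, $\pi$ maps $(BR)'$ onto $R$. Hence $\ker\pi=B'$, and $\pi$ induces an isomorphism $E'/B'\to Q$. Its inverse is the required isomorphism $\Gamma/C\to\Delta/\varphi(C)$.
\end{proof}

\subsection{Proof of rigidity}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Propositions~\ref{prop:special} and~\ref{prop:manifold}, $\Gamma$ has enough wreath quotients. Let $K\trianglelefteq\Gamma$ have finite index, and choose $C\le K$ as in Proposition~\ref{prop:top}. The isomorphism given there carries $K/C$ to $\varphi(K)/\varphi(C)$. Hence $\varphi(K)$ is normal in $\Delta$, and the set $I_K$ of isomorphisms $\Gamma/K\to\Delta/\varphi(K)$ inducing $\varphi$ on subgroups is non-empty.

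The finite sets $I_K$ form an inverse system, so their limit is non-empty. The subgroups $\varphi(K)$ are cofinal in $\Lat(\Delta)$, because $\varphi$ is an order isomorphism. An element of the limit is therefore an isomorphism $\widehat\Gamma\to\widehat\Delta$ that induces $\varphi$.

For uniqueness, let $\alpha\in\Aut(\widehat\Gamma)$ fix every open subgroup. Then $\alpha$ descends to each doubled wreath quotient $E=S^X\rtimes Q$ and fixes all subgroups of $E$. For $h\in E$ and $x\in X$ we have
\[
S_x^{\alpha(h)}=\alpha(S_x^h)=S_x^h .
\]
So $h$ and $\alpha(h)$ have the same image in $Q$. The kernels of the maps $\Gamma\to Q$ are cofinal, so $\alpha$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{main2}, $\varphi$ is induced by an isomorphism $\Phi:\widehat\Gamma\to\widehat\Delta$. By Theorem~\ref{thm:xu}, $\Phi$ is the completion of an isomorphism $f:\Gamma\to\Delta$, followed by conjugation by some $u\in\widehat\Delta$. Let $L\in\Lat(\Gamma)$. Since $\Delta$ is dense, there is $\delta\in\Delta$ that agrees with $u$ modulo the normal core of $\overline{f(L)}$. Then $\varphi(L)$ is the conjugate of $f(L)$ by $\delta$.

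Finally, a knot whose group is that of a hyperbolic knot is itself hyperbolic. The two exteriors are then homeomorphic by Mostow--Prasad rigidity, and the knots agree up to isotopy and mirroring by Gordon--Luecke \cite{GL89}.
\end{proof}

\section{Counting covers}\label{sec:count}

\subsection{Actions on rooted trees}
Fix positive integers $n_1\mid n_2\mid\dots\mid n_r$. Let $\mathcal T$ be the rooted tree with $n_i$ vertices on level $i$, in which all vertices of a level have the same number of children. Put $W=\Aut(\mathcal T)$, and fix a path from the root to level $r$.

Let $G\to W$ be a homomorphism that is transitive on level $r$. The stabilizers of the vertices on the path form a chain $L_1\ge\dots\ge L_r$ with $[G:L_i]=n_i$. Each such chain arises from exactly $|W|/n_r$ homomorphisms. These correspond to the isomorphisms from its coset tree to $\mathcal T$ that match the base paths. So counting chains amounts to counting these homomorphisms.

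\begin{lemma}\label{lem:invert}
Let $P$ be an abelian group and $\beta:P\to W$ a homomorphism. There is $c\in W$ with $c^2=1$ that maps each $\beta(P)$-orbit of vertices to itself and satisfies $c\beta(p)c=\beta(p)^{-1}$ for all $p\in P$.
\end{lemma}

\begin{proof}
Working level by level, choose one vertex in each orbit so that the parent of a chosen vertex is chosen. For chosen $v$, set $c(\beta(p)v)=\beta(p)^{-1}v$. This is well defined because $P$ is abelian. It commutes with the map sending a vertex to its parent, so $c\in W$. The other properties follow from the formula.
\end{proof}

\subsection{Regluing along a torus}

\begin{proposition}\label{prop:reglue}
Let $E_K=E_1\cup_TE_2$, where $T$ is a torus and $\partial E_K\subset E_1$. Suppose that $E_{K'}$ is obtained by regluing $E_2$ to $E_1$ by an involution of $T$ that acts as $-1$ on $\pi_1T$, and that $K$ and $K'$ have the same meridian in $E_1$. Then $\pi_1E_K$ and $\pi_1E_{K'}$ have the same number of chains of finite-index subgroups of any prescribed types.
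\end{proposition}

\begin{proof}
Take the base point to be a fixed point of the involution, and put $P=\pi_1T$. A homomorphism $\pi_1E_K\to W$ is a pair of homomorphisms $\rho_j:\pi_1E_j\to W$ with $\rho_2(p)=\rho_1(p)$ for $p\in P$. A homomorphism $\pi_1E_{K'}\to W$ is a pair with $\rho_2(p)=\rho_1(p)^{-1}$ for $p\in P$.

For each $\beta:P\to W$, fix an element $c_\beta$ as in Lemma~\ref{lem:invert}. The rule
\[
(\rho_1,\rho_2)\longmapsto(\rho_1,\ c_\beta\,\rho_2\,c_\beta),\qquad \beta=\rho_1|_P,
\]
is a bijection $\Hom(\pi_1E_K,W)\to\Hom(\pi_1E_{K'},W)$, and the same rule gives its inverse. It remains to compare the covers $\widetilde E\to E_K$ and $\widetilde E'\to E_{K'}$ that a corresponding pair defines on a given level of $\mathcal T$.

Write $\widetilde E=\widetilde E_1\cup_{\widetilde T}\widetilde E_2$. The covers of $E_1$ coincide, so the meridian has the same cycle type in both. The element $c_\beta$ identifies the two covers of $E_2$. Thus $\widetilde E'$ is obtained from the same pieces, reglued by a lift of the involution of $T$. This lift maps each component of $\widetilde T$ to itself, because $c_\beta$ preserves the orbits of $P$. It acts as $-1$ on the first homology of each component. In particular, $\widetilde E$ is connected if and only if $\widetilde E'$ is.

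The Mayer--Vietoris sequence gives
\[
H_1(\widetilde E)\cong
\operatorname{coker}\bigl(H_1(\widetilde T)\to H_1(\widetilde E_1)\oplus H_1(\widetilde E_2)\bigr)
\oplus
\ker\bigl(H_0(\widetilde T)\to H_0(\widetilde E_1)\oplus H_0(\widetilde E_2)\bigr),
\]
since the second summand is free. Regluing does not affect the map on $H_0$. It changes the sign of the second coordinate of the map on $H_1$, and multiplication by $-1$ on $H_1(\widetilde E_2)$ identifies the two cokernels. Hence $H_1(\widetilde E)\cong H_1(\widetilde E')$.

The same computation applies to the branched covers, with $\widetilde E_1$ replaced by its Dehn filling along the preimage of the meridian. So the bijection preserves transitivity and the type on every level.
\end{proof}

\subsection{The knots}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $J$ be the knot $8_{17}$ with an orientation, and let $J^r$ be its reverse. This knot is prime and fibered, and $J\neq J^r$ by \cite{Kaw79}. For $0\le b\le k-1$, let $C_b$ be the connected sum of $b$ copies of $J^r$ and $2k-2-b$ copies of $J$. Let $K_b$ be the two-strand cable of $C_b$ with cabling slope $1/2$. Each $K_b$ is prime and fibered \cite{BZ03}.

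\smallskip\noindent\emph{The groups are distinct.}
Suppose $\pi_1E_{K_b}\cong\pi_1E_{K_{b'}}$. Since the knots are prime, their exteriors are homeomorphic \cite{Whi87,GL89}. In each exterior the JSJ piece containing the boundary is the cable space. Removing it gives $E_{C_b}\cong E_{C_{b'}}$. By \cite{GL89}, $C_b$ and $C_{b'}$ agree up to mirroring and reversal. Neither operation changes the multiplicities in the oriented prime decomposition. So $\{b,2k-2-b\}=\{b',2k-2-b'\}$, and hence $b=b'$.

\smallskip\noindent\emph{The counts agree.}
The exterior of $K_b$ is the union of a cable space, a composing space, and one copy of $E_J$ for each summand of $C_b$. Reversing a summand leaves its exterior unchanged and inverts both its meridian and its longitude. Thus $E_{K_{b+1}}$ is obtained from $E_{K_b}$ by regluing one copy of $E_J$ as in Proposition~\ref{prop:reglue}. All the $K_b$ therefore have the same numbers of chains of given types.

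In particular, their groups $G$ have the same number of subgroups of index $n$ with any given abelianization. Each subgroup of index $n$ gives $(n-1)!$ transitive representations in $S_n$, so the numbers of these agree.

The number of transitive representations up to conjugacy is the number of conjugacy classes of subgroups of index $n$. It equals
\[
\frac1n\sum_{[G:L]=n}[N_G(L):L]
=\frac1n\sum_{\ell\mid n}\ \sum_{[G:U]=n/\ell}\bigl|\mathrm{Epi}(U,\Z/\ell)\bigr| .
\]
This is Mednykh's formula \cite{Med08}. To verify it, send an element $zL\in N_G(L)/L$ of order $\ell$ to the epimorphism $\gen{L,z}\to\Z/\ell$ that has kernel $L$ and maps $z$ to $1$. The right-hand side depends only on the indices and abelianizations of the subgroups $U$, so it is the same for all the $K_b$.
\end{proof}

\end{document}
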